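\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Lt}{{\rm L}^2}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Calder\'on conditions on homogeneous spaces]{Calder\'on conditions on homogeneous spaces with amenable isotropy}
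\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous wavelet transforms on a homogeneous space $G/H$ require an embedding of $\Lt(G/H)$ into $\Lt(G)$. For $G=\RR^n\rtimes H$, a theorem of F\"uhr says that an embedding exists iff the dual action of $H$ has compact stabilizers and a regular orbit space, up to a null set.

We show that the same condition, imposed on the isotropy action on a cotangent space, is necessary and sufficient for every connected linear Lie group $G$ and every closed connected amenable subgroup $H$. Here $H$ is first enlarged by a compact group, which is trivial if $H$ is algebraic or $G/H$ is contractible. The group $G$ need not be solvable, reductive or of type I, and the condition reduces to a rank computation. Without amenability, the isotropy action does not determine the answer.

We also prove the conjecture of Currey and Oussa that monomial representations of unimodular exponential Lie groups never have admissible vectors.
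\end{abstract}

\maketitle

\section{Introduction}

The translates and dilates of $\psi\in\Lt(\RR)$ resolve the identity exactly when $\psi$ satisfies the {\bf Calder\'on condition}
\[
\int_{\RR\setminus\{0\}}|\widehat\psi(a\xi)|^2\,\frac{da}{|a|}=1\qquad(\xi\neq0).
\]
In terms of groups, the line is a homogeneous space $G/H$ of the affine group, and the wavelet transform $V_\psi v(g)=\langle v,\pi(g)\psi\rangle$ embeds the quasi-regular representation $\pi$ on $\Lt(G/H)$ into $\Lt(G)$. The formula makes sense on every homogeneous space. The basic problem is to decide for which pairs $(G,H)$ some $\psi$ yields an embedding.

For $G=\RR^n\rtimes H$, the Fourier transform turns this into a question about the linear action of $H$ on frequency space. After sufficient conditions had been found in \cite{BT,FM,LWWW}, F\"uhr \cite{F10} obtained the full answer: outside a null set, the stabilizers must be compact and the orbits must have a Borel transversal. Semidirect products with a nonabelian normal subgroup were studied in \cite{Cu,Is,Ou}. For exponential solvable $G$, Currey and Oussa \cite{CO} derived a criterion from the orbit method, namely that $H$ acts freely at some point of $\fh^\perp\subset\fg^*$. For semisimple $G$, Benoist and Kobayashi \cite{BK1,BK2} characterized \emph{weak} containment of $\Lt(G/H)$ in $\Lt(G)$, which is automatic when $H$ is amenable. Maeda and Oshima \cite{MO} gave a sufficient condition for actual containment when $G$ and $H$ are both reductive.

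In general neither a Fourier transform nor a decomposition of $\Lt(G/H)$ is available. Frequency space, however, has an obvious substitute: the cotangent space $\fh^\perp$ of $G/H$ at the base point, on which $H$ acts linearly. Our main result says that for connected amenable isotropy groups, the Euclidean Calder\'on condition on such a cotangent space decides the problem, whatever the connected linear group $G$ may be. Roughly speaking, $G/H$ carries wavelets iff its tangent space does.

Section \ref{sec:wavelets} states this result (Theorem \ref{thm:main}) and a version for other induced representations, and shows by example that it fails for $H={\rm SL}(2,\RR)$. In Section \ref{sec:measures} both are derived from a statement about arbitrary direct integrals of monomial representations (Theorem \ref{thm:measure}), which is general enough to be proved by induction. The analytic input is Theorem \ref{thm:AN} in Section \ref{sec:AN}, a square-integrability theorem for representations of reductive groups induced from an Iwasawa subgroup. The induction is carried out in Section \ref{sec:proof}. The last section turns to isometric wavelet transforms and proves \cite[Conjecture 3.7]{CO} (Theorem \ref{thm:CO}).

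\section{Wavelet transforms on homogeneous spaces}\label{sec:wavelets}

Representations are unitary and act on separable Hilbert spaces. Haar measures are left invariant, and $\lambda_G$ is the left regular representation. We write $\pi\ll\sigma$ if $\pi$ is contained in a countable multiple of $\sigma$, $\pi\approx\sigma$ if also $\sigma\ll\pi$, and $\pi\perp\sigma$ if $\pi$ and $\sigma$ are disjoint. The relation $\ll$ is preserved by induction and by direct integrals. Lie algebras are denoted by the corresponding German letters. Coadjoint actions are written $g.\xi$, with stabilizers $G_\xi$ and $\fg_\xi$.

\begin{defn}
A vector $\psi$ in the space of $\pi$ is {\bf weakly admissible} if $V_\psi$ is a bounded injective operator into $\Lt(G)$, and {\bf admissible} if $V_\psi$ is isometric.
\end{defn}

Weakly admissible vectors exist iff $\pi$ is contained in $\lambda_G$ \cite[2.21]{FLN}. We need three standard facts.

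\begin{lemma}\label{lem:basic}
Let $\pi$ be a representation of a Lie group $G$.
\begin{enumerate}
\item[(a)] If $V_wv\in\Lt(G)$ for all $v,w$ in a total set, then $\pi\ll\lambda_G$.
\item[(b)] Let $G_1$ be a closed normal subgroup. If $\pi\ll\lambda_G$, then $\pi|_{G_1}\ll\lambda_{G_1}$. If $\pi|_{G_1}\perp\lambda_{G_1}$, then $\pi\perp\lambda_G$, and the converse holds when $G/G_1$ is compact.
\item[(c)] If $G$ is a closed linear group, $\Ad(G)$ is unbounded and $\pi\ll\lambda_G$, then $\pi$ is contained in $\lambda_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $V_w$ is a closed, densely defined intertwiner. Its polar decomposition embeds the cyclic subspace of $w$ into $\lambda_G$.

(b) The first two claims hold because $\lambda_G|_{G_1}$ is a multiple of $\lambda_{G_1}$. The largest subspace on which $\pi|_{G_1}\ll\lambda_{G_1}$ is $G$-invariant, and so carries a subrepresentation $\pi_0$. If $G/G_1$ is compact, then $\pi_0\ll\Ind_{G_1}^G(\pi_0|_{G_1})\ll\lambda_G$.

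(c) If the commutant of $\lambda_G$ is properly infinite, then $\lambda_G$ is equivalent to its countable multiple. Otherwise the commutant has a nonzero finite normal trace. Evaluating it on right translations gives a class function in $C_0(G)$ which is nonzero at $e$. Hence all elements near $e$ have bounded conjugacy classes. Their linear span in the matrix algebra contains $\fg$, so $\Ad(G)$ is bounded.
\end{proof}

A Lie algebra of real matrices is {\bf triangular} if all its elements have real spectrum, and we use the same word for its connected group. Such a group is closed and exponential solvable, and its irreducible representations are induced from characters of connected subgroups. In the adjoint and coadjoint actions occurring below, its stabilizers are connected and its orbits are locally closed \cite{Be}. Lie's theorem gives the following rule.
\begin{itemize}
\item[(T)] If $X$ normalizes a triangular algebra $\fu$ and $Y\in\fu$, then $X+Y$ has real spectrum iff $X$ does.
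\end{itemize}

For a closed connected group $G\subset{\rm GL}(n,\RR)$, let $\overline G$ be the identity component, in the usual topology, of its Zariski closure. By Chevalley's theorems, $[\fg,\fg]$ is algebraic and equals $[\overline\fg,\overline\fg]$, and
\begin{equation}\label{eq:chev}
\overline G=R\ltimes U_0,
\end{equation}
where $R$ is connected reductive with compact center and $U_0$ is triangular.

Now let $H\subset G$ be closed, connected and amenable. Then the reductive factor of $\overline H$ is a compact group $K$, which normalizes $G$ and $H$. Intersecting $KH$ with the triangular factor gives
\[
KH=K\ltimes S,\qquad S\text{ triangular}.
\]
The algebra $\fs$ is the projection of $\fh$ along $\fk$. By (T), it consists of the elements of $\fk+\fh$ with real spectrum. Put
\[
H^+=G\cap KH .
\]
The group $H^+/H$ is compact and abelian. It is trivial if $H=\overline H$. Since it acts freely on $G/H$, it is also trivial if $G/H$ is contractible, for instance if $G$ is simply connected and solvable.

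\begin{thm}\label{thm:main}
Let $H\subset G\subset{\rm GL}(n,\RR)$ be closed connected groups, with $H$ amenable. Let $\mathcal X=(\fh^+)^\perp\subset\fg^*$, with Lebesgue measure. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Lt(G/H)$ has a weakly admissible vector.
\item[(b)] $\Lt(G/H^+)$ is not disjoint from $\lambda_G$.
\item[(c)] Some Borel function $\varphi\geq0$ on $\mathcal X$ satisfies $0<\int_H\varphi(h^{-1}.\xi)\,dh<\infty$ almost everywhere.
\item[(d)] On some conull invariant Borel subset of $\mathcal X$, the action of $H$ has compact stabilizers and a Borel transversal.
\item[(e)] There is $\xi\in\mathcal X$ with $\fs_\xi=0$.
\end{enumerate}
\end{thm}

Condition (e) asks whether a matrix whose entries are linear in $\xi$ has full rank somewhere. Theorem \ref{thm:main} will follow from the next result, which also covers other inducing representations.

\begin{thm}\label{thm:twisted}
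Let $G\subset{\rm GL}(n,\RR)$ be closed and connected. Let $H=K\ltimes S\subset G$, with $K$ compact connected and $S$ triangular.
\begin{enumerate}
\item[(a)] Let $\chi$ be a character of $H$ with differential $if$, and $\Lambda=\{\xi\in\fg^*:\xi|_\fh=f\}$. If $\fs_\xi=0$ for some $\xi\in\Lambda$, then $\Ind_H^G\chi\ll\lambda_G$. Otherwise $\Ind_H^G\chi\perp\lambda_G$.
\item[(b)] If $\fs_\xi=0$ for some $\xi\in\fh^\perp$, then $\Ind_H^G\sigma\ll\lambda_G$ for every representation $\sigma$ of $H$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:cases}
{\rm(a)} Let $N$ be a simply connected nilpotent Lie group and $H\subset{\rm Aut}(N)$ closed, connected and amenable. Then $\Lt(N)$ has a weakly admissible vector for $N\rtimes H$ iff $\Lt(\fn)$ has one for $\fn\rtimes H$, where $\fn$ is regarded as a vector group.

{\rm(b)} For a connected linear semisimple group $G$, every representation induced from a closed subgroup of a maximal unipotent subgroup is contained in a multiple of $\lambda_G$.
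\end{cor}

\begin{proof}
In (a) both homogeneous spaces are contractible, and both have $\mathcal X=\fn^*$. For (b), use induction in stages and Theorem \ref{thm:twisted}(b). In an Iwasawa decomposition, a regular element of $\fa$ is orthogonal to $\fn$ and has trivial centralizer in $\fn$.
\end{proof}

For a generic character of the maximal unipotent subgroup, part (b) is the known absolute continuity of the Whittaker--Plancherel measure; see \cite[Section 6.3]{SV} and \cite[Section 2.14]{BP}.

The next two examples explain the hypotheses of Theorem \ref{thm:main}.

\begin{ex}\label{ex:sl2}
Let $H={\rm SL}(2,\RR)$. Let $N_\pm$ be the Heisenberg group over $\RR^2\oplus\RR^2$ with the symplectic form $\det\oplus(\pm\det)$, and $G_\pm=N_\pm\rtimes H$. For both signs, the isotropy representation is $\RR^2\oplus\RR^2\oplus\RR$. The action on it is free and proper on a conull open set.

The Schr\"odinger representations extend to representations $\omega_t$ of $G_\pm$, $t\ne0$, and
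\[
\Lt(G_\pm/H)\simeq\int^\oplus\omega_t\otimes\overline{\omega_t|_H}\,dt,\qquad
\lambda_{G_\pm}\approx\int^\oplus\omega_t\otimes\lambda_H\,dt .
\]
For the minus sign, $\omega_t|_H$ is the natural representation on $\Lt(\RR^2)$, to which Corollary \ref{cor:cases}(b) applies. For the plus sign, it is the tensor square of an oscillator representation. It then contains a limit of discrete series, which is not square-integrable. Thus $\Lt(G_-/H)$ has a weakly admissible vector, and $\Lt(G_+/H)$ has none. So no condition on the isotropy representation can settle the problem for all $H$.
\end{ex}

\begin{ex}
Let $G$ be the product of the circle group and the $ax+b$ group, and $H=\{(e^{it},x\mapsto x+t):t\in\RR\}$. The action of $H$ on $\fh^\perp$ is a shear, and satisfies the Calder\'on condition. But the translations act trivially on $\Lt(G/H^+)\subset\Lt(G/H)$. Hence the passage to $H^+$ is needed.
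\end{ex}

\section{Measures on monomial representations}\label{sec:measures}

Mackey's normal subgroup analysis replaces a single homogeneous space by a family of them, and absolute continuity may then arise from the variation within the family. We therefore work with arbitrary families from the start.

Call a closed connected linear group $G$ {\bf tame} if it is the kernel of a continuous homomorphism $\vartheta:\overline G\to\RR^k$. By \eqref{eq:chev}, a tame group has the form $R\ltimes U$, with $U$ triangular. Let $\eta$ be a linear form on an ideal of $\fg$. The orbit $\overline G.\eta$ is locally closed and $\overline G_\eta$ has finitely many components, so $\vartheta(\overline G_\eta)$ is a linear subspace. The $G$-orbits in $\overline G.\eta$ are the fibres of a continuous map into $\RR^k/\vartheta(\overline G_\eta)$. Hence $G.\eta$ is locally closed. Also, the identity component $G_\eta^0$ is tame.

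Fix a tame group $G$, a triangular ideal $\fz\subset\fg$, and $\zeta\in\fz^*$ with $\zeta([\fg,\fz])=0$. A {\bf pair} $p=(\fs,f)$ consists of a triangular subalgebra $\fs$ with $\fz\subset\fs\subset\fg$, and an extension $f\in\fs^*$ of $\zeta$ that vanishes on $[\fs,\fs]$. Let $\chi_f$ be the character of $S$ with differential $if$, and put
\[
\pi_p=\Ind_S^G\chi_f,\qquad\Lambda_p=\{\xi\in\fg^*:\xi|_\fs=f\}.
\]
For $p=(\fz,\zeta)$ we write $\lambda_\zeta$ and $\Lambda_\zeta$ instead.

The pairs form a standard Borel space. Let $l_p$ be the standard Gaussian measure on $\Lambda_p$, for a fixed scalar product, and let $\gamma$ be a probability measure on $G$ equivalent to Haar measure. A finite Borel measure $\nu$ on the space of pairs defines a representation and a measure on $\Lambda_\zeta$:
\[
\pi_\nu=\int^\oplus\pi_p\,d\nu(p),\qquad m_\nu=\iint g.l_p\;d\gamma(g)\,d\nu(p).
\]

\begin{defn}
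Let $D$ be a second countable $G$-manifold and $\Phi:D\to\Lambda_\zeta$ a smooth equivariant map. We call $\Phi$ {\bf degenerate} if for every $x\in D$ some $Y\in\fg\setminus\fz$ with real spectrum annihilates the range of $d\Phi(x)$. The {\bf shadow} $\Sigma(\Phi)$ is the set of all $\xi\in\Lambda_\zeta$ such that
\[
\xi|_\fb\in\Phi(D)|_\fb\quad\text{for every triangular subalgebra }\fb\subset\fg .
\]
\end{defn}

The shadow is $G$-invariant. By equivariance, any $Y$ as in the definition lies in $\fg_{\Phi(x)}$.

\begin{thm}\label{thm:measure}
In the situation above:
\begin{enumerate}
\item[(a)] If $m_\nu$ is absolutely continuous on $\Lambda_\zeta$, then $\pi_\nu\ll\lambda_\zeta$.
\item[(b)] If there is a degenerate map $\Phi$ with $\Lambda_p\subset\Sigma(\Phi)$ for $\nu$-almost all $p$, then $\pi_\nu\perp\lambda_\zeta$.
\end{enumerate}
\end{thm}

The proof occupies the next two sections. We first derive the results of Section \ref{sec:wavelets}.

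\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Let $L=[G,G]$ and $G_1=HL$, a normal subgroup of $G$. The group $\overline S$ is triangular. Its subgroup $\overline S\cap KL$ has finitely many components, and is therefore connected. So $\overline{G_1}/KL=\overline S/(\overline S\cap KL)$ is a vector group. Since $G_1$ is the preimage of a connected subgroup, it is closed and tame. We apply Theorem \ref{thm:measure} to $G_1$, with $\fz=0$.

(a) Let $\nu$ be the distribution of $g.(\fs,f|_\fs)$, where $g\in G$ has a distribution equivalent to Haar measure. The representation $\pi=\Ind_S^G(\chi|_S)$ contains $\Ind_H^G\chi$, because $H/S$ is a compact group. As $G_1$ is normal,
\[
\pi|_{G_1}\approx\pi_\nu,\qquad\Ind_{G_1}^G\pi_\nu\approx\pi .
\]
Let $\Lambda'=\{\xi\in\fg^*:\xi|_\fs=f|_\fs\}$, which contains $\Lambda$. The range of the differential of the action map $G\times\Lambda'\to\fg^*$ at $(e,\xi)$ has annihilator $\fs_\xi$. If this vanishes for one $\xi$, the map is a submersion almost everywhere, by analyticity. Then $m_\nu$ is absolutely continuous, so $\pi_\nu\ll\lambda_{G_1}$ and $\pi\ll\lambda_G$.

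Suppose instead that $\fs_\xi\neq0$ for all $\xi\in\Lambda$. Define $\Phi(g,\xi)=(g.\xi)|_{\fg_1}$ on $G\times\Lambda$. This map is degenerate, since $\Ad(g)\fs_\xi$ annihilates the range of its differential. If $\fb\subset\fg_1$ is triangular, then $\fb\cap\fh\subset\fs$. Hence, for $\xi\in\Lambda'$, the forms $\xi|_\fb$ and $f$ have a common extension. This shows that $\Lambda'|_{\fg_1}$ lies in $\Sigma(\Phi)$, and so do its $G$-translates. Thus $\pi_\nu\perp\lambda_{G_1}$, and $\pi\perp\lambda_G$ by Lemma \ref{lem:basic}(b).

(b) Let $\xi_0\in\fh^\perp$ satisfy $\fs_{\xi_0}=0$. For any $\xi\in\fg^*$, the stabilizer of $\xi+t\xi_0$ in $\fs$ is trivial for large $t$. By (a), every character of a connected subgroup of $S$ therefore induces a representation $\ll\lambda_G$. Decomposing $\sigma|_S$ into irreducibles, we obtain $\Ind_H^G\sigma\ll\Ind_S^G(\sigma|_S)\ll\lambda_G$.
\end{proof}

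\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence of (c) and (d) is \cite[Theorem 12]{F10}, and it holds for $S$ as well as for $H$. For $S$, condition (d) is equivalent to (e). Indeed, the stabilizers are connected and triangular, the condition $\fs_\xi=0$ is Zariski open, and locally closed orbits have a Borel transversal \cite{Gl}.

To compare $H$ with $S$, write $c_L\varphi(\xi)=\int_L\varphi(x^{-1}.\xi)\,dx$. Both groups are normal in $KH=KS$. With suitable normalizations,
\begin{equation}\label{eq:average}
c_Hc_K=c_Kc_H=c_{KH}=c_Kc_S=c_Sc_K .
\end{equation}
In (c) we may assume $c_H\varphi\le1$, after dividing $\varphi$ by $1+c_H\varphi$. Then $0<c_S(c_K\varphi)\le1$ almost everywhere. The argument is symmetric in $H$ and $S$, so (c), (d) and (e) are equivalent.

Now put $G'=KG$ and $H'=KH$. Then $G'/H'=G/H^+$, so the annihilator of $\fh'$ in $(\fg')^*$ is identified with $\mathcal X$. Every character of $H^+/H$ extends to the torus $H'/H$. Hence $\Lt(G/H)$ is a direct sum of restrictions to $G$ of representations $\Ind_{H'}^{G'}\chi$.

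If (e) holds, Theorem \ref{thm:twisted}(b) gives $\Lt(G/H)\ll\lambda_G$. If $S$ is trivial, then $H$ is compact and (a) is clear. Otherwise $\Ad(S)$ is unbounded on $\fg$, by (e). Then so is $\Ad(G)$, and Lemma \ref{lem:basic}(c) gives (a). Clearly (a) implies (b). If (e) fails, then $\Lt(G'/H')\perp\lambda_{G'}$ by Theorem \ref{thm:twisted}(a), and (b) fails by Lemma \ref{lem:basic}(b).
\end{proof}

\section{Induction from Iwasawa subgroups}\label{sec:AN}

In this section $R$ is a connected finite cover of a linear reductive group with compact center. Let $R=K_RAN$ be an Iwasawa decomposition, $MAN$ the minimal parabolic subgroup, and $P$ the identity component of $MAN$. Let $\Delta$ be the set of simple roots, $\fr_\alpha$ the root spaces, and $\rho$ the usual half sum.

For $\alpha\in\Delta$, let $\fn_\alpha$ be the ideal of $\fn$ generated by $\fr_\alpha$. It is the nilradical of a maximal parabolic subalgebra. For $I\subset\Delta$, we have the parabolic subgroup $Q_I=M_IA_IN_I$, where
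\[
\fn_I=\sum_{\alpha\in I}\fn_\alpha,\qquad\fa_I=\bigcap_{\alpha\notin I}\ker\alpha .
\]
We shall use that $[\fn,\fn]$ is the sum of the nonsimple positive root spaces, and that $[\fm+\fa,Z]=\fr_\alpha$ for $0\ne Z\in\fr_\alpha$.

\begin{thm}\label{thm:AN}
Let $\tau$ be a representation of $AN$ such that no $N_\alpha$, $\alpha\in\Delta$, has a nonzero fixed vector. Then $\Ind_{AN}^R\tau\ll\lambda_R$.
\end{thm}

The proof rests on an integral over $AN$ which diverges only logarithmically. We show that the divergence does not come from the vicinity of $[N,N]$, and that elsewhere conjugation by $P$ produces cancellation.

Let $\|g\|$ be the operator norm of $\Ad(g)$, for a scalar product adapted to the Cartan involution. Let $\Xi$ be Harish-Chandra's spherical function. We use the following estimates \cite{HC,Wa}, in which $C,c,d$ are positive constants:
\begin{gather}
\Xi(xgy)\le\|x\|^c\|y\|^c\,\Xi(g),\qquad
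\Xi(a)\le Ca^{-\rho}(1+\log\|a\|)^d\quad(a\in A\text{ dominant}),\label{eq:xi1}\\
a^{\rho}\int_{n\in N_I,\ \|man\|\le T}\Xi(man)\,dn\le C\,\Xi_{M_I}(m)\log^dT
\qquad(m\in M_I,\ a\in A_I,\ T\ge2).\label{eq:xi2}
\end{gather}
Moreover, the coefficients of $K_R$-fixed unit vectors in the regular representation are bounded by $\Xi$ \cite{CHH}.

We also need a sublevel estimate. Let $F\neq0$ range over a finite-dimensional normed space of analytic vector-valued functions on a connected Lie group, and let $\Omega$ be a compact subset. Then for some $C,\delta>0$,
\begin{equation}\label{eq:sublevel}
|\{x\in\Omega:|F(x)|\le\epsilon\|F\|\}|\le C\epsilon^\delta .
\end{equation}
Indeed, by compactness, at each point some derivative of bounded order has size at least $c\|F\|$, so van der Corput's sublevel lemma applies.

Integrability of $\Xi$ over $[N,N]$ is familiar from the theory of Whittaker periods; compare \cite[Section 6.3]{SV}. We include a proof with a power saving for all real groups.

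\begin{lemma}\label{lem:thin}
There is $\epsilon>0$ with $\int_{[N,N]}\Xi(n)\|n\|^\epsilon\,dn<\infty$.
\end{lemma}

\begin{proof}
We prove the statement for every connected subgroup $U\subset[N,N]$ normalized by $P$, by induction on $\dim U$. Let $U$ be nontrivial. It suffices to find a proper subgroup $U'$ of the same kind such that, with $|u|=1+\dist(\log u,\fu')$,
\begin{equation}\label{eq:tail}
\int_{u\in U,\ \|u\|\le T,\ |u|\ge r}\Xi(u)\,du\le Cr^{-\delta}\log^dT .
\end{equation}
To see this, split the region $T\le\|u\|\le2T$ at $|u|=T^\eta$. Where $|u|\le T^\eta$, write $u=\exp(X)u'$ with $X\perp\fu'$, $|X|\le T^\eta$ and $u'\in U'$. By \eqref{eq:xi1} and the induction hypothesis, this part of the integral is $O(T^{C\eta-\epsilon})$. The other part is $O(T^{-\eta\delta}\log^dT)$. For small $\eta$ both decay like a power of $T$, and we sum over dyadic $T$.

The identity components of the groups $Q_{\Delta\setminus\{\alpha\}}$ generate $R$, and $U$ is not normal in $R$. So we can choose $\alpha$ such that, for $I=\Delta\setminus\{\alpha\}$, the identity component $Q$ of $Q_I$ does not normalize $U$.

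\emph{Case 1: $U\not\subset N_I$.} Take $U'=U\cap N_I$. Since $\fu$ is $A$-invariant, $\fu=(\fu\cap\fr_{2\alpha})\oplus\fu'$. Let $Z\in\fr_{2\alpha}$. Thicken $U'$ on the right by a compact transversal in $N_I$. Then \eqref{eq:xi1} and \eqref{eq:xi2} bound the integral over the truncated coset $\exp(Z)U'$ by $C\,\Xi_{M_I}(\exp Z)\log^dT$. The group $M_I$ has real rank one. A computation in $\mathfrak{sl}_2$ shows that the Cartan component $a$ of $\exp Z$ in $M_I$ satisfies $a^\alpha\asymp1+|Z|$. So for every $\epsilon>0$,
\[
\Xi_{M_I}(\exp Z)\le C_\epsilon(1+|Z|)^{-\dim\fr_{2\alpha}-\frac12\dim\fr_\alpha+\epsilon}.
\]
Integration in $Z$ gives \eqref{eq:tail}.

\emph{Case 2: $U\subset N_I$.} Take $\fu'=\bigcap_{q\in Q}\Ad(q)\fu$. Both $\fu$ and $\fu'$ are ideals of $\fn_I$. Thickening $U$ in the same way bounds the left side of \eqref{eq:tail} by $C\int_E\Xi(n)\,dn$, where
\[
E=\{n\in N_I:\ \|n\|\le CT,\ \ |n|\ge cr^c,\ \ \dist(\log n,\fu)\le1\}.
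\]
Substitute $qnq^{-1}$ for $n$, and average over $q$ in a compact neighborhood $\Omega$ of $e$ in $Q$. This gives
\[
\int_E\Xi(n)\,dn\le C\int_{N_I}\Xi(n)\,|\{q\in\Omega:qnq^{-1}\in E\}|\,dn .
\]
The function $q\mapsto\Ad(q)X\bmod\fu$ depends linearly on $X$, and vanishes identically iff $X\in\fu'$. By \eqref{eq:sublevel}, the measure in the integrand is at most $C|n|^{-\delta}$. It vanishes unless $\|n\|\le C'T$ and $|n|\ge c'r^c$. Now \eqref{eq:xi2} gives \eqref{eq:tail}.
\end{proof}

Let $\tau$ be as in Theorem \ref{thm:AN}. Let $\mathcal D$ be the span of the vectors $\prod_{\alpha\in\Delta}(1-\tau(n_\alpha))w$, with $n_\alpha\in N_\alpha$, $w$ arbitrary, and the product in a fixed order. The hypothesis on $\tau$ makes $\mathcal D$ dense. Since $N_\alpha$ is normal, for each $\alpha$ every vector in $\mathcal D$ is a finite sum of vectors $(1-\tau(n))w$ with $n\in N_\alpha$.

For $s=a\exp X\in AN$, put $[s]=\|a\|+\sum_{\alpha\in\Delta}|X_\alpha|$, where $X_\alpha$ is the component in $\fr_\alpha$. The next proof uses the method of lifting to a free nilpotent group and taking convolution powers, as in \cite{Ch,RS}.

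\begin{lemma}\label{lem:osc}
Let $u,u'\in\mathcal D$, and let $\Omega\subset P$ be compact. There are $C,\delta>0$ such that for all $s\in AN$ and all $\beta\in C^1(P)$ supported in $\Omega$,
\[
\Big|\int_P\beta(p)\,\langle\tau(psp^{-1})u,u'\rangle\,dp\Big|\le C\|\beta\|_{C^1}[s]^{-\delta}.
\]
\end{lemma}

\begin{proof}
Assume $\|\beta\|_{C^1}\le1$. Put $b_s(p)=s^{-1}psp^{-1}\in N$ and $B=\int\beta(p)\tau(b_s(p))\,dp$. The integral to be estimated is $\langle\tau(s)Bu,u'\rangle$.

The coordinates of $\log b_s(p)$ are polynomials of bounded degree in the entries of $\Ad(p)^{\pm1}$. So there are linearly independent analytic functions $e_1,\dots,e_m$ on $P$, vanishing at the identity and independent of $s$, with $\log b_s(p)=\sum_je_j(p)X_j(s)$. Let $\mathcal N$ be the free nilpotent Lie group of the same step as $N$, with Lie algebra generators $\mathcal Y_1,\dots,\mathcal Y_m$. Let $\theta_s:\mathcal N\to N$ be the homomorphism with $d\theta_s(\mathcal Y_j)=X_j(s)$. Then $b_s=\theta_s\circ b$, where $b(p)=\exp\sum_je_j(p)\mathcal Y_j$ does not depend on $s$. We claim that, uniformly in $s$,
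\begin{equation}\label{eq:holder}
\|B(1-\tau(\theta_s(\exp\mathcal Y)))\|\le C|\mathcal Y|^\delta .
\end{equation}

The subgroup generated by $b(P)$ is arcwise connected, and maps onto the abelianization of $\mathcal N$. So it equals $\mathcal N$. By Sard's theorem, there is $k$ such that the analytic map
\[
(p_1,\dots,p_{2k})\mapsto b(p_1)^{-1}b(p_2)\cdots b(p_{2k-1})^{-1}b(p_{2k})
\]
is a submersion somewhere. Hence $(B^*B)^k=\int_{\mathcal N}h(y)\tau(\theta_s(y))\,dy$, where $h$ is the image of the density $\overline\beta\otimes\beta\otimes\dots\otimes\overline\beta\otimes\beta$.

Let $\Gamma$ be the sum of the squares of the maximal minors of the differential of this map, and cut the density off smoothly at $\Gamma=\epsilon$. By \eqref{eq:sublevel}, the part where $\Gamma$ is small has mass $O(\epsilon^c)$. On the other part, left invariant vector fields on $\mathcal N$ lift to fields of $C^1$-norm $O(\epsilon^{-C})$, and we may integrate by parts. Thus
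\[
\|h(\,\cdot\,\exp\mathcal Y)-h\|_1\le C(\epsilon^c+\epsilon^{-C}|\mathcal Y|).
\]
Optimizing $\epsilon$ proves \eqref{eq:holder} with $(B^*B)^k$ in place of $B$. The claim now follows from the spectral inequality $\|Bw\|^{2k}\le\|(B^*B)^kw\|\,\|w\|^{2k-1}$.

Next fix $\alpha\in\Delta$ and $p_0\in P$, and put $Z=\log b_s(p_0)$. We have
\[
p\,b_s(p_0)\,p^{-1}=b_s(p)^{-1}b_s(pp_0).
\]
So $\Ad(p)Z$ is the image under $d\theta_s$ of an element independent of $s$. Let $\mathcal A$ be the algebra spanned by $\Ad(P)|_\fn$. Choosing a basis of $\mathcal A$ in $\Ad(P)|_\fn$, we see that for $L\in\mathcal A$ the vector $LZ$ has a preimage under $d\theta_s$ of norm at most $C\|L\|$.

The algebra $\mathcal A$ contains the projection onto $\fr_\alpha$, and $\mathcal AZ_0=\fn_\alpha$ for every unit vector $Z_0\in\fr_\alpha$. By compactness of the sphere, if $Z_\alpha\neq0$, then every $Y\in\fn_\alpha$ has a preimage under $d\theta_s$ of norm at most $C|Y|/|Z_\alpha|$. By \eqref{eq:holder} and the form of $u$,
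\[
\|Bu\|\le C(1+|Z_\alpha|)^{-\delta}.
\]

Let $s=a\exp X$. For $p_0\in A$ with $p_0^\alpha=2$, we get $Z_\alpha=X_\alpha$. For $p_0=\exp Z_0$, we get $Z_\alpha=(a^{-\alpha}-1)Z_0$. So the integral is $O((1+|X_\alpha|+a^{-\alpha})^{-\delta})$. Replacing $s$ by $s^{-1}$ and exchanging $u$ and $u'$ shows that it is also $O((1+a^\alpha)^{-\delta})$. These bounds, for all $\alpha$, prove the lemma with a smaller $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AN}]
Let $\pi=\Ind_{AN}^R\tau$ and $d\mu(an)=a^\rho\,da\,dn$. The vectors
\[
v(x)=\int_{AN}\phi(xs)\tau(s)u\,d\mu(s)\qquad(\phi\in C_c^\infty(R),\ u\in\mathcal D)
\]
are total in the space of $\pi$. For two such vectors $v,v'$, and for $\psi\in C_c(R)$,
\begin{equation}\label{eq:pairing}
\int_R\psi(g)\langle\pi(g)v,v'\rangle\,dg=\int_{AN}F(s)\langle\tau(s)u,u'\rangle\,d\mu(s),
\end{equation}
where $F(y)=\int_R(\psi*\phi)(xy)\overline{\phi'(x)}\,dx$. The function $F$ is smooth and has compact support. Majorize $\phi$, $\phi'$ and their first derivatives by a right $K_R$-invariant function in $C_c(R)$. The bound for $K_R$-fixed vectors then shows that $F$ and its first left and right derivatives are bounded by $C\|\psi\|_2\,\Xi$.

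On the right of \eqref{eq:pairing}, substitute $psp^{-1}$ for $s$, which multiplies $\mu$ by a positive character $j(p)$. Average over $p$ against a probability density $\beta_0\in C_c^\infty(P)$. The function $p\mapsto\beta_0(p)j(p)F(psp^{-1})$ has $C^1$-norm at most $C\|\psi\|_2\,\Xi(s)$. By Lemma \ref{lem:osc}, the modulus of \eqref{eq:pairing} is therefore at most
\[
C\|\psi\|_2\int_{AN}\Xi(s)[s]^{-\delta}\,d\mu(s).
\]

This integral converges. In the region $T\le\|s\|\le2T$, the part where $[s]\ge T^\eta$ contributes $O(T^{-\eta\delta}\log^{d'}T)$, by \eqref{eq:xi2} and $\|a\|\le\|an\|$. In the other part, write $s=a\exp(\sum_{\alpha\in\Delta} X_\alpha)\,n'$ with $n'\in[N,N]$. By \eqref{eq:xi1} and Lemma \ref{lem:thin}, it contributes $O(T^{C\eta-\epsilon})$. Take $\eta$ small and sum over dyadic $T$.

Thus $\langle\pi(\cdot)v,v'\rangle\in\Lt(R)$, and Lemma \ref{lem:basic}(a) applies.
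\end{proof}

The representations excluded in Theorem \ref{thm:AN} will be handled by parabolic induction. We identify $\fa_I$ with its dual.

\begin{lemma}\label{lem:HC}
For a finite measure $\kappa$ on $\fa_I$, let $\Pi_\kappa=\int^\oplus\Ind_{A_IN_I}^Re^{it}\,d\kappa(t)$. If $\kappa$ is absolutely continuous, then $\Pi_\kappa\ll\lambda_R$. If $\kappa$ is singular, then $\Pi_\kappa\perp\lambda_R$.
\end{lemma}

\begin{proof}
Let $\pi_{J,\sigma,x}=\Ind_{Q_J}^R(\sigma\otimes e^{ix})$, for $\sigma$ in the discrete series of $M_J$ and $x\in\fa_J$. These representations have finite length, and two of them are disjoint unless the data $(M_JA_J,\sigma,x)$ are conjugate. Harish-Chandra's Plancherel theorem gives $\lambda_R\approx\bigoplus_{J,\sigma}\int^\oplus\pi_{J,\sigma,x}\,dx$. For both facts, see \cite{HC,Wo}. The same theorem for $M_I$, with induction in stages, gives
\[
\Pi_\kappa\approx\bigoplus_{J\supset I,\ \sigma}\int^\oplus_{\fa_I}\int^\oplus_{\fa_J\cap\fm_I}\pi_{J,\sigma,y+t}\,dy\,d\kappa(t).
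\]
The measure $dy\,d\kappa(t)$ on $\fa_J$ is absolutely continuous, or singular, whenever $\kappa$ is. Conjugation induces only finitely many linear isomorphisms between the spaces $\fa_J$, so both claims follow.
\end{proof}

\section{Proof of Theorem \ref{thm:measure}}\label{sec:proof}

We use induction on $\dim\fg/\fz$. The descent to a reductive group acting on a Heisenberg group follows the familiar pattern of Mackey theory for algebraic groups \cite{Du}. Our task is to carry the hypotheses of (a) and (b) through it.

\subsection{Two modifications of the measure}

The following operations preserve the quasi-equivalence class of $\pi_\nu$, the measure class of $m_\nu$, and the hypothesis of (b).

\emph{Conjugation.} Replace $p$ by $g.p$, where $g\in G$ is random, with a distribution depending measurably on $p$. The three claims are clear.

\emph{Enlargement.} Let $\fv\supset\fz$ be a triangular subalgebra such that almost all pairs satisfy $[\fs,\fv]\subset\fv$ and $[\fv,\fv]\subset\ker f$. By (T), $\fs+\fv$ is triangular. For $\eta$ in the affine space $E_p=\Lambda_p|_\fv$, define the pair
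\[
p_\eta=(\fs_\eta+\fv,f_\eta),\qquad f_\eta|_{\fs_\eta}=f,\quad f_\eta|_\fv=\eta .
\]
Replace $p$ by $p_\eta$, where $\eta$ has a Gaussian distribution on $E_p$. The new pairs all contain $\fv$.

To verify the claims, realize $\Ind_S^{SV}\chi_f$ on functions on $V$, and take the Fourier transform along the vector group $V/(V\cap S)$. We obtain a representation on $\Lt(E_p)$. In it, $v\in V$ acts by multiplication with $\chi_\eta(v)$, and $s\in S$ acts by $\chi_f(s)$ times the normalized change of variables. The $S$-orbits in $E_p$ are locally closed, with connected stabilizers. Decomposing Lebesgue measure over them and inducing to $G$ gives $\pi_p\approx\int^\oplus_{E_p}\pi_{p_\eta}\,d\eta$.

Next, let $\xi\in\Lambda_p$ restrict to $\eta$. For $Y\in\fv$, we have $\exp(Y).\xi=\xi-\eta([Y,\cdot\,])$ on $\fs+\fv$. The forms $\eta([Y,\cdot\,])$ fill the annihilator of $\fs_\eta+\fv$ in $(\fs+\fv)^*$. Hence the action map
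\[
V\times\{\xi\in\Lambda_p:\xi|_\fv=\eta\}\longrightarrow\Lambda_{p_\eta}
\]
is a surjective submersion. This proves the other two claims.

\subsection{The inductive step}

Suppose that there is a triangular ideal $\fv\supsetneq\fz$ of $\fg$ with $[\fv,\fv]\subset\ker\zeta$. After enlargement, all pairs contain $\fv$. Let $E=\Lambda_\zeta|_\fv$, and disintegrate $\nu=\int\nu_\eta\,d\kappa(\eta)$ along the map $p\mapsto f|_\fv\in E$.

A pair lying over $\eta$ satisfies $\fs\subset\fg_\eta$. So $\nu_\eta$ is a measure on pairs for the data $(G_\eta^0,\fv,\eta)$, to which the induction hypothesis applies. We have
\begin{equation}\label{eq:fibres}
\pi_\nu\simeq\int^\oplus_E\Ind_{G_\eta^0}^G\pi_{\nu_\eta}\,d\kappa(\eta),\qquad
\lambda_\zeta\simeq\int_E^\oplus\Ind_V^G\chi_\eta\,d\eta .
\end{equation}

For (a), conjugate by an element with distribution $\gamma$ before disintegrating. Then $\int l_p\,d\nu(p)$ is itself absolutely continuous. Hence $\kappa$ is absolutely continuous, and for $\kappa$-almost all $\eta$ the measure $\int l_p\,d\nu_\eta(p)$ is absolutely continuous on the fibre over $\eta$. Restricting to $\fg_\eta$, we see that $m_{\nu_\eta}$ is absolutely continuous. By induction $\pi_{\nu_\eta}\ll\Ind_V^{G_\eta^0}\chi_\eta$, and \eqref{eq:fibres} gives (a).

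For (b), choose a Borel transversal $\mathcal C$ for the $G$-orbits in $E$. It exists because these orbits are locally closed. By conjugation, arrange that $\kappa$ is carried by $\mathcal C$. Let $\kappa_0$ be the image on $\mathcal C$ of a Gaussian measure on $E$, so that $\lambda_\zeta\approx\int_{\mathcal C}^\oplus\Ind_V^G\chi_\eta\,d\kappa_0(\eta)$.

The critical values of $x\mapsto\Phi(x)|_\fv$ form an invariant null set in $E$, by Sard's theorem. So $\kappa_0$-almost every $\eta$ is a regular value. For such $\eta$, let $D_\eta$ be the fibre over $\eta$, and define $\Phi_\eta(x)=\Phi(x)|_{\fg_\eta}$ on $D_\eta$.

This map is degenerate. Indeed, the element $Y$ attached to $x\in D_\eta$ lies in $\fg_{\Phi(x)}\subset\fg_\eta$, and it does not lie in $\fv$, because $\eta$ is a regular value. Moreover, $\fb+\fv$ is triangular for every triangular $\fb\subset\fg_\eta$. So each $\xi\in\Sigma(\Phi)$ with $\xi|_\fv=\eta$ restricts to an element of $\Sigma(\Phi_\eta)$.

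By induction, $\pi_{\nu_\eta}\perp\Ind_V^{G_\eta^0}\chi_\eta$ for $\kappa$-almost all regular values $\eta$. The two representations remain disjoint after induction to $G_\eta$, as one sees by restricting back to the open normal subgroup $G_\eta^0$. By the imprimitivity theorem, they remain disjoint after induction to $G$.

An intertwiner between the two direct integrals over $\mathcal C$ respects the spectral projections of $V$ for invariant subsets of $E$. It is therefore decomposable, and almost all its components vanish. This proves (b).

\subsection{Reduction of the remaining case}

Assume from now on that no such ideal $\fv$ exists. Write $G=R\ltimes U$. By (T), $\fz\subset\fu$.

We first determine $\fu$, computing modulo $\ker\zeta$. Then $\fz$ is central, and contains every abelian ideal of $\fg$ that lies in $\fu$. So the nilradical $\fu_1$ of $\fu$ has center $\fz$. Its step is at most two, since otherwise the last but one nonzero term of its lower central series would be an abelian noncentral ideal. Thus $\zeta([\cdot,\cdot])$ is a symplectic form on $\fu_1/\fz$.

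Since $[\fg,\fu]\subset\fu_1$, the action of any $Y\in\fu$ on this space commutes with that of $\fg$. Its eigenvalues are real. An eigenspace for a nonzero eigenvalue would be isotropic and $\fg$-invariant, and would give a forbidden ideal. Hence $\ad Y$ is nilpotent on $\fu$, and $\fu=\fu_1$.

So $\fu=W\oplus\fz$, where $W$ is an $R$-invariant symplectic space, possibly zero, and $[\fu,\fu]\subset\fz$. Use the notation of Section \ref{sec:AN} for $R$. Choose an $AN$-invariant Lagrangian subspace $\ell\subset W$, and put $\fv=\ell+\fz$.

The projection of each $\fs$ to $\fr$ is triangular, and so is conjugate into $\fa+\fn$ \cite{Mo}. By conjugation we may assume $\fs\subset\fa+\fn+\fu$. Enlarge by $\fv$, and then conjugate by elements of $U$ to achieve $f|_\ell=0$. Since $\fs$ stabilizes $f|_\fv$, we now have
\[
\fs=\fs'\oplus\fv,\qquad\fs'\subset\fa+\fn .
\]
Put $f'=f|_{\fs'}$, and call $I=\{\alpha\in\Delta:\fn_\alpha\subset\ker f'\}$ the {\bf type} of the pair.

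The parts of $\nu$ of different types can be treated separately. On the part of type $I$, enlarge by $\fa_I+\fn_I+\fv$. This replaces $\fs'$ by $\fs'+\fa_I$. The type can only grow, and where it does we repeat the step. After finitely many steps, we may assume that all pairs have the same type $I$ and satisfy $\fa_I\subset\fs'$. Let $t(p)=f|_{\fa_I}$, and now let $\kappa$ denote the image of $\nu$ under $t$.

\begin{lemma}\label{lem:terminal}
If $\kappa$ is absolutely continuous, then $\pi_\nu\ll\lambda_\zeta$. If $\kappa$ is singular, then $\pi_\nu\perp\lambda_\zeta$.
\end{lemma}

\begin{proof}
The irreducible representation of $U$ associated with $\zeta$ extends to the Weil representation $\omega$ of $\widetilde G=\widetilde R\ltimes U$, where $\widetilde R$ is a connected cover of degree at most two. In the Schr\"odinger model for $\ell$, the group $AN$ acts by the normalized change of variables. Hence $\Ind_S^{S'U}\chi_f\simeq\chi_{f'}\otimes\omega|_{S'U}$, and
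\[
\Ind_S^{\widetilde G}\chi_f\simeq\omega\otimes\Ind_{S'}^{\widetilde R}\chi_{f'},\qquad
\Ind_Z^{\widetilde G}\chi_\zeta\approx\omega\otimes\lambda_{\widetilde R}.
\]
The representations $\pi_p$ and $\lambda_\zeta$ are the parts of the left-hand sides fixed by the kernel of the covering. Since $\omega|_U$ is irreducible, tensoring with $\omega$ preserves intertwining spaces between representations of $\widetilde R$. By Lemma \ref{lem:HC}, it suffices to show that
\begin{equation}\label{eq:parabolic}
\Ind_{S'}^{\widetilde R}\chi_{f'}\ll\Ind_{A_IN_I}^{\widetilde R}e^{it(p)} .
\end{equation}

Let $\tau=\Ind_{S'}^{AN}\chi_{f'}$. The normal subgroup $A_IN_I$ acts on it by the scalar $e^{it(p)}$. For $\alpha\notin I$, the restriction $\tau|_{N_\alpha}$ is a direct integral of conjugates of $\Ind_{S'\cap N_\alpha}^{N_\alpha}\chi_{f'}$. Here either the subgroup is proper, and then it has infinite covolume, or the character is nontrivial. So $N_\alpha$ has no nonzero fixed vectors. Neither does $N_\alpha\cap M_I$, because $N_\alpha\subset(N_\alpha\cap M_I)N_I$.

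Theorem \ref{thm:AN} therefore applies to $M_I^0$ and the restriction of $\tau$ to $AN\cap M_I$. It gives
\[
\Ind_{AN}^{M_I^0A_IN_I}\tau\ll\lambda_{M_I^0}\otimes e^{it(p)},
\]
and induction to $\widetilde R$ yields \eqref{eq:parabolic}.
\end{proof}

It remains to read off the nature of $\kappa$ from the hypotheses. Identify $\fr$ with $\fr^*$ by the trace form. For $X\in\fr$, let $\xi_X\in\Lambda_\zeta$ be the form that vanishes on $W$ and equals $X$ on $\fr$. The map $(w,X)\mapsto\exp(w).\xi_X$ is a diffeomorphism from $W\times\fr$ onto $\Lambda_\zeta$. Put $J(\exp(w).\xi_X)=X$. Then $J$ is a $U$-invariant and $R$-equivariant submersion.

If $\xi=\exp(w).\xi_X$ vanishes on $\ell$, then $w\in\ell$. As $[\fa+\fn,\ell]\subset\ell$, it follows that
\begin{equation}\label{eq:J}
\xi|_\ell=0\quad\Longrightarrow\quad J(\xi)|_{\fa+\fn}=\xi|_{\fa+\fn}.
\end{equation}

\subsection{Proof of (a) in the remaining case}

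By \eqref{eq:J}, $J(\Lambda_p)\subset t(p)+\fm_I+\fn_I$. Let $F\subset\fa_I$ be a Borel null set. The manifold $R\times_{Q_I}\mathfrak q_I$ has the same dimension as $\fr$, and $F'=\Ad(R)(F+\fm_I+\fn_I)$ is the image of a null subset of it under a smooth map. So $F'$ is null.

Thus $J^{-1}(F')$ is a $G$-invariant null set, which contains $\Lambda_p$ whenever $t(p)\in F$. If $m_\nu$ is absolutely continuous, this forces $\kappa(F)=0$. Now Lemma \ref{lem:terminal} gives (a).

\subsection{Proof of (b) in the remaining case}

Let $\fa_{\rm reg}\subset\fa$ be the set where no root vanishes. We first show that
\[
\mathcal B=\{X\in\fa_{\rm reg}:\xi_X\in\Sigma(\Phi)\}
\]
is a null set. The submanifold $\{\xi_X:X\in\fa_{\rm reg}+\fm\}$ of $\Lambda_\zeta$ is transversal to the $G$-orbits. So its preimage $D'$ under $\Phi$ is a submanifold of $D$. Define $\Psi:D'\to\fa$ by $\Psi(x)=\Phi(x)|_\fa$.

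Let $X\in\mathcal B$. Apply the definition of the shadow with $\fb=\fa+\fn+\fv$. By \eqref{eq:J}, we get $x\in D$ with $J(\Phi(x))\in X+\fm+\fn$. Since $X$ is regular, each element of this set is $N$-conjugate to one in $X+\fm$. Moving $x$ by $U$ and $N$, we conclude that $\mathcal B\subset\Psi(D')$.

Now let $x\in D'$, and let $Y$ be given by the degeneracy of $\Phi$. Then $Y\in\fg_{\Phi(x)}\subset\fm+\fa+\fz$. Since $Y$ has real spectrum, its $\fm$-component vanishes. Since $Y\notin\fz$, its $\fa$-component is nonzero, and this component annihilates the range of $d\Psi(x)$. So all points of $D'$ are critical, and $\mathcal B$ is null by Sard's theorem. Let $\mathcal B'\subset\fa$ be a Borel null set containing $\mathcal B$ and $\fa\setminus\fa_{\rm reg}$.

Take $p$ with $\Lambda_p\subset\Sigma(\Phi)$. Let $\mathcal O\subset(\fa+\fn)^*$ be the union of the $AN$-orbits of all extensions of $f'$. An element of $\mathcal O$ is represented by some $X+X'$, where $X\in t(p)+\fa_I^\perp\subset\fa$ and $X'$ lies in the sum of the negative root spaces. Then $\xi_{X+X'}\in AN.\Lambda_p\subset\Sigma(\Phi)$. If $X$ is regular, $X+X'$ is conjugate to $X$. Hence $\mathcal O|_\fa\subset\mathcal B'$.

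For $\alpha\notin I$, not all elements of $\mathcal O$ vanish on $\fr_\alpha$. Otherwise they would all vanish on the ideal $\fn_\alpha$, which would mean $\fn_\alpha\subset\ker f'$. Since $\mathcal O$ is the analytic image of a connected manifold, a single $f_1\in\mathcal O$ is nonzero on all these $\fr_\alpha$.

Consider the map $N\to t(p)+\fa_I^\perp$, $n\mapsto(n.f_1)|_\fa$. The range of its differential at $e$ has annihilator
\[
\{X\in\fa:f_1([X,\fn])=0\}\subset\bigcap_{\alpha\notin I}\ker\alpha=\fa_I .
\]
So this map is a submersion at $e$, and $\mathcal B'$ contains a nonempty open subset of $t(p)+\fa_I^\perp$. By Fubini's theorem, this confines $t(p)$ to a fixed null subset of $\fa_I$. Thus $\kappa$ is singular, and Lemma \ref{lem:terminal} gives (b). The proof of Theorem \ref{thm:measure} is complete. \qed

\section{Admissible vectors and unimodularity}

Assume that $\lambda_G$ is of type I. By \cite{F02}, every subrepresentation of $\lambda_G$ has an admissible vector if $G$ is nonunimodular. For such groups, which include the identity components of nonunimodular algebraic groups, Theorem \ref{thm:main} thus characterizes the existence of a wavelet inversion formula on $G/H$.

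If $G$ is unimodular, with Plancherel measure $\mu$, then a subrepresentation with multiplicity function $m$ has an admissible vector iff
\begin{equation}\label{eq:finite}
\int m\,d\mu<\infty ,
\end{equation}
again by \cite{F02}. For $\Lt(\RR^n)$, a scaling argument rules this out \cite{F10}. Currey and Oussa \cite[Conjecture 3.7]{CO} conjectured that it never happens for monomial representations of exponential groups, and Oussa \cite{Ou} confirmed this for a class of quasi-regular representations. We prove the conjecture by showing that \eqref{eq:finite} yields an integrable solution of the Calder\'on condition on an affine space, and that no such solution exists.

\begin{thm}\label{thm:CO}
Let $G\ne\{e\}$ be a unimodular exponential solvable Lie group, $H$ a closed connected subgroup, and $\chi$ a character of $H$. Then $\Ind_H^G\chi$ has no admissible vector.
\end{thm}

\begin{proof}
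Let $if$ be the differential of $\chi$, and $\Lambda=\{\xi\in\fg^*:\xi|_\fh=f\}$. Identify the unitary dual with $\fg^*/G$. We use three known facts.
\begin{itemize}
\item Up to a constant, $\mu$ is the quotient of Lebesgue measure on $\fg^*$ by the Liouville measures on the orbits \cite{DR}.
\item The spectral measure class of $\Ind_H^G\chi$ is the image of the Lebesgue class of $\Lambda$, and $m(\Omega)$ is the number of $H$-orbits in $\Omega\cap\Lambda$ \cite{Fj}.
\item If $\Ind_H^G\chi$ is contained in $\lambda_G$, then $H$ acts freely on a nonempty Zariski open subset $\Lambda_0\subset\Lambda$ \cite{CO}.
\end{itemize}
Suppose that there is an admissible vector. The map $G\times\Lambda_0\to\fg^*$ is a submersion. So we may shrink $\Lambda_0$, keeping it $H$-invariant, until it meets only orbits of the maximal dimension $2k$. These orbits meet $\Lambda_0$ transversally, in dimension $2k-\dim H$. By \eqref{eq:finite} the multiplicities are finite almost everywhere, and hence $\dim H=k$.

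Put $d=\dim\fg-2k=\dim\Lambda-k$. Then $d\ge1$. Otherwise some form $\xi([\cdot,\cdot])$ would be nondegenerate, and the element $X$ with $\xi([X,\cdot\,])=\xi$ would have ${\rm tr}\,\ad X=k\neq0$.

\emph{Step 1: an integrable solution.} Let $\Pi$ be the Poisson bivector of $\fg^*$. On a $d$-dimensional submanifold transversal to the $G$-orbits, $\mu$ pulls back to a constant multiple of the density $w\mapsto|{\rm vol}_{\fg^*}(\Pi^k\wedge w)|$. Extend a basis $Y_1,\dots,Y_k$ of $\fh$ to a basis of $\fg$, and use it as coordinates on $\fg^*$. Since $f$ vanishes on $[\fh,\fh]$, at $\xi\in\Lambda$ we have
\[
\Pi=\pm\sum_{i\le k}\partial_i\wedge Y_i.\xi+\Pi',\qquad\Pi'\text{ tangent to }\Lambda .
\]
On submanifolds of $\Lambda$, the density is therefore a constant multiple of
\[
\varpi(w)=|{\rm vol}_\Lambda(Y_1.\xi\wedge\dots\wedge Y_k.\xi\wedge w)| .
\]

The $H$-orbits in $\Lambda_0$ are locally closed \cite{Be}. So they have a Borel transversal $\mathcal C$ contained in countably many such submanifolds. By \eqref{eq:finite}, $\int_{\mathcal C}\varpi<\infty$. Unimodularity of $G$ gives
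\begin{equation}\label{eq:det}
\det(h|_{\fh^\perp})=\det(\Ad(h)|_\fh)\qquad(h\in H).
\end{equation}
Hence the bijection $\mathcal C\times H\to\Lambda_0$, $(\xi,h)\mapsto h^{-1}.\xi$, carries $\varpi\otimes dh$ to Lebesgue measure. Take a probability density $\beta$ on $H$, and put $\varphi(h^{-1}.\xi)=\beta(h)$ for $\xi\in\mathcal C$. Then
\[
\varphi\in{\rm L}^1(\Lambda),\qquad\int_H\varphi(h^{-1}.\xi)\,dh=1\quad(\xi\in\Lambda_0).
\]

\emph{Step 2: the contradiction.} Realize $G$ as a closed linear group, and form $KH=K\ltimes S$ as in Section \ref{sec:wavelets}. By Zariski density, $KH$ preserves $\Lambda$ and satisfies \eqref{eq:det}. Since $H$ and $S$ are normal and cocompact in $KH$, we may replace $\fh$ by $\fs$ on the right of \eqref{eq:det}.

By \eqref{eq:average}, the integrable function $\varphi_1=c_K\varphi$ satisfies $c_S\varphi_1=1$ almost everywhere. In particular, almost all stabilizers in $S$ are compact, hence trivial. Also $\dim S\le k<\dim\Lambda$.

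Choose an affine subspace $L\subset\Lambda$ of dimension $\dim\Lambda-\dim S\geq1$ that is transversal to a free $S$-orbit at some point. After a small generic translation, $c_S\varphi_1=1$ holds almost everywhere on $L$. By the determinant identity, the Jacobian of
\[
L\times S\to\Lambda,\qquad(\xi,s)\mapsto s^{-1}.\xi,
\]
with respect to Haar measure is independent of $s$. It equals $|q(\xi)|$, for a nonzero polynomial $q$ on $L$.

Since $S$ is triangular, in coordinates of the second kind this map is polynomial in the coordinates and in finitely many real exponentials of them. By Khovanskii's theorem \cite{Kh}, the number of nondegenerate solutions of such a system has a bound depending only on the degrees and on the numbers of variables and exponentials. So each point of $\Lambda$ has at most $n_0$ regular preimages, for some fixed $n_0$. The change of variables formula gives
\[
n_0\int_\Lambda\varphi_1\ \ge\ \int_L|q(\xi)|\int_S\varphi_1(s^{-1}.\xi)\,ds\,d\xi\ =\ \int_L|q(\xi)|\,d\xi\ =\ \infty ,
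\]
which contradicts the integrability of $\varphi_1$.
\end{proof}

Together with the nonunimodular case in \cite{CO}, this settles the admissibility problem for monomial representations of exponential groups.

\begin{cor}
Let $G\neq\{e\}$ be exponential solvable, and let $H$, $\chi$ and $\Lambda$ be as above. Then $\Ind_H^G\chi$ has an admissible vector iff $G$ is nonunimodular and $H$ acts freely at some point of $\Lambda$.
\end{cor}

\begin{rem}
Two questions are left open. We do not know whether, for every unimodular connected linear group $G$ and every proper closed subgroup $H$, the space $\Lt(G/H)$ fails to have an admissible vector. We also give no criterion for nonamenable $H$. By Example \ref{ex:sl2}, any such criterion must use more than the isotropy representation.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BK1} Y. Benoist and T. Kobayashi, \emph{Tempered reductive homogeneous spaces}, J. Eur. Math. Soc. 17 (2015), 3015--3036.

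\bibitem{BK2} Y. Benoist and T. Kobayashi, \emph{Tempered homogeneous spaces II}, in: Dynamics, Geometry, Number Theory, Univ. of Chicago Press, 2022.

\bibitem{Be} P. Bernat et al., \emph{Repr\'esentations des groupes de Lie r\'esolubles}, Dunod, 1972.

\bibitem{BT} D. Bernier and K. F. Taylor, \emph{Wavelets from square-integrable representations}, SIAM J. Math. Anal. 27 (1996).

\bibitem{BP} R. Beuzart-Plessis, \emph{Plancherel formula for ${\rm GL}_n(F)\backslash{\rm GL}_n(E)$ and applications to the Ichino--Ikeda and formal degree conjectures for unitary groups}, arXiv:1812.00047.

\bibitem{Ch} M. Christ, \emph{Hilbert transforms along curves. I. Nilpotent groups}, Ann. of Math. 122 (1985).

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988).

\bibitem{Cu} B. Currey, \emph{Admissibility for a class of quasiregular representations}, Canad. J. Math. 59 (2007).

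\bibitem{CO} B. Currey and V. Oussa, \emph{Admissibility for monomial representations of exponential Lie groups}, J. Lie Theory 22 (2012); arXiv:1111.4727.

\bibitem{Du} M. Duflo, \emph{Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques}, Acta Math. 149 (1982).

\bibitem{DR} M. Duflo and M. Ra\"{\i}s, \emph{Sur l'analyse harmonique sur les groupes de Lie r\'esolubles}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976).

\bibitem{F02} H. F\"uhr, \emph{Admissible vectors for the regular representation}, Proc. Amer. Math. Soc. 130 (2002).

\bibitem{FLN} H. F\"uhr, \emph{Abstract Harmonic Analysis of Continuous Wavelet Transforms}, Lecture Notes in Math. 1863, Springer, 2005.

\bibitem{F10} H. F\"uhr, \emph{Generalized Calder\'on conditions and regular orbit spaces}, Colloq. Math. 120 (2010); arXiv:0903.0463.

\bibitem{FM} H. F\"uhr and M. Mayer, \emph{Continuous wavelet transforms from semidirect products: cyclic representations and Plancherel measure}, J. Fourier Anal. Appl. 8 (2002).

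\bibitem{Fj} H. Fujiwara, \emph{Repr\'esentations monomiales des groupes de Lie r\'esolubles exponentiels}, in: The Orbit Method in Representation Theory, Progr. Math. 82, Birkh\"auser, 1990.

\bibitem{Gl} J. Glimm, \emph{Locally compact transformation groups}, Trans. Amer. Math. Soc. 101 (1961).

\bibitem{HC} Harish-Chandra, \emph{Harmonic analysis on real reductive groups}, I: J. Funct. Anal. 19 (1975); III: Ann. of Math. 104 (1976).

\bibitem{Is} H. Ishi, \emph{Wavelet transforms for semidirect product groups with not necessarily commutative normal subgroups}, J. Fourier Anal. Appl. 12 (2006).

\bibitem{Kh} A. G. Khovanskii, \emph{Fewnomials}, Amer. Math. Soc., 1991.

\bibitem{LWWW} R. S. Laugesen, N. Weaver, G. L. Weiss and E. N. Wilson, \emph{A characterization of the higher dimensional groups associated with continuous wavelets}, J. Geom. Anal. 12 (2002).

\bibitem{MO} K. Maeda and Y. Oshima, \emph{Square integrability of regular representations on reductive homogeneous spaces}, arXiv:2601.02188.

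\bibitem{Mo} G. D. Mostow, \emph{On maximal subgroups of real Lie groups}, Ann. of Math. 74 (1961).

\bibitem{Ou} V. Oussa, \emph{Admissibility for quasiregular representations of exponential solvable Lie groups}, arXiv:1212.6548.

\bibitem{RS} F. Ricci and E. M. Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals. II}, J. Funct. Anal. 78 (1988).

\bibitem{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem{Wa} N. R. Wallach, \emph{Real Reductive Groups I}, Academic Press, 1988.

\bibitem{Wo} J. A. Wolf, \emph{Unitary representations on partially holomorphic cohomology spaces}, Mem. Amer. Math. Soc. 138 (1974).

\end{thebibliography}

\end{document}
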